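# Measuring Depinning and Flow from Unordered Still Images with Principal Component Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a principal component order parameter for disks driven over quenched disorder and prove that it measures the mobility $M=\eta\langle V_x\rangle/F_D$. It is computed from $K$ still images, without time order, particle labels, velocities, pinning sites or force laws. For smooth pinning and bounded local density, its error is of order $\sqrt{M/K}+1/K$, independent of system size and of any relaxation time. No method can improve this rate uniformly. The same analysis recovers the instantaneous disk velocities in mean square, for both elastic and plastic flow. For truncated parabolic wells, a constrained version has error $O(K^{-\gamma})$ for every $\gamma<1/3$. We also treat thermal noise and a Magnus force. All results are analytical.

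## I. Introduction

Principal component analysis (PCA) ranks the directions in a space of features by how much of the data they account for. For spin models, the leading components reproduce familiar order parameters [1]. Jadrich, Lindquist and Truskett carried the method off the lattice by using sorted interparticle distances as features [2].

Particles driven over quenched disorder are a demanding application, since they pass through pinned, plastic and ordered states that often lack an obvious order parameter [3]. McDermott, Reichhardt and Reichhardt found in simulations of disks that a distance-based order parameter $P_1$ responds to plastic depinning and to changes of flow pattern [4]. At their highest density, where depinning is elastic, $P_1$ rises monotonically without a jump. Their later studies resolved further plastic regimes of vortices [5] and skyrmions [6] by adding measured velocities to the features. In these works, transitions are read from peaks, dips and zero crossings, with no error bound connecting the order parameter to transport.

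Two other lines of work supply ideas that we use. In stochastic thermodynamics, housekeeping dissipation is the squared distance from the driving force to the space of gradient fields [7,8]. This is an identity for the full many-body distribution. In statistical inference, force laws have been fitted to static or steady patterns [9,10], and potentials have been learned from unlabeled snapshots with a quadratic loss [11,12]. The closest such result is that of Wei and Lu [12], who use time-ordered snapshots and bound the error of a parametric fit under a coercivity condition. Our projection is a driven, unordered counterpart of their loss.

Here we show that unordered positions determine the velocity-force curve with an optimal, size-independent error. This holds even though the number of unknown pinning parameters grows with the sample, and the potentials themselves need not be identifiable. We assume neither coercivity nor mixing, and the system need not be in a steady state.

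Section II defines the order parameter and Section III specifies the system. Section IV contains the theorems and proofs. Section V discusses their scope, and Section VI summarizes.

## II. Principal Component Analysis of Force Features

Consider $N$ disks at positions $X=(\mathbf r_1,\dots,\mathbf r_N)$ in a periodic square of side $L\ge4$. The unit of length is the range of the pair force, which for contact forces is the disk diameter. This range and the drive direction $\hat{\mathbf x}$ are known.

We start from two families of structural measures. Fix $s>2$. The first family consists of the density modes

$$
\frac{\sqrt{2N}}{L}(1+q^2)^{-s/2}\sum_i\cos(\mathbf q\cdot\mathbf r_i)
$$

and their sine partners, with one $\mathbf q$ from each pair $\pm\mathbf q$ of nonzero wavevectors of the box. The second consists of the pair-distance modes $\sum_{i<j}w_l(r_{ij})$, $l\ge1$, where

$$
w_l(r)=\frac{\sqrt2\,[\cos(l\pi r)-(-1)^l]}{(l\pi)^3}\quad(r<1),\qquad w_l(r)=0\quad(r\ge1).
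$$

Call all these functions $\psi_a(X)$. A square-summable coefficient vector $\theta$ defines a trial energy

$$
\Phi_\theta=\sum_a\theta_a\psi_a=\sum_i\varphi(\mathbf r_i)+\sum_{i<j}w(r_{ij}),
\qquad
|\theta|^2=\frac{\|\varphi\|_{H^s}^2}{N}+\|w\|_{\mathcal W}^2 . \tag{1}
$$

Here $\varphi$ ranges over the mean-zero functions in the Sobolev space $H^s$. The function $w$ ranges over $H^3(0,1)$ with $w'(0)=w'(1)=w(1)=0$, and $\|w\|_{\mathcal W}^2=\int_0^1(w''')^2dr$. Since $w''$ has mean zero, it vanishes somewhere, and integration gives

$$
|w|,\ |w'|,\ |w'/r|,\ |w''|\le\|w\|_{\mathcal W}. \tag{2}
$$

Our features are the gradients of the $\psi_a$. Given images $X_1,\dots,X_K$ at one drive, the feature matrix $A$ has one row for each image, disk and Cartesian direction:

$$
(A\theta)_{ki}=\nabla_i\Phi_\theta(X_k).
$$

On arrays of this shape we use the inner product $\langle y,y'\rangle=(NK)^{-1}\sum_{k,i}\mathbf y_{ki}\cdot\mathbf y'_{ki}$ and its norm $\|\cdot\|$. The array $e$ with $\mathbf e_{ki}=\hat{\mathbf x}$ is a uniform translation, and $\|e\|=1$.

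We perform uncentered PCA. Let $\lambda_n>0$ and $p_n$ be the nonzero eigenvalues and the corresponding unit eigenvectors of $A^*A$. The scores $z_n=Ap_n/\sqrt{\lambda_n}$ are orthonormal. As in kernel PCA [13], they can be found from the finite matrix $AA^*$. Let $\Pi_\lambda$ project onto the scores with $\lambda_n>\lambda$, and define

$$
\hat u(\lambda)=(1-\Pi_\lambda)e,\qquad
P(\lambda)=\|\hat u(\lambda)\|^2=1-\sum_{\lambda_n>\lambda}\langle z_n,e\rangle^2 . \tag{3}
$$

Thus $P(\lambda)$ is the fraction of a uniform translation that the leading components fail to explain.

In the spirit of scaled regression [14], we let the residual choose the cutoff:

$$
\hat\lambda=\max\{\lambda\ge0:\ K\lambda^2\le P(\lambda)\}. \tag{4}
$$

The maximum exists because $P(\lambda)$ is nondecreasing and right-continuous, and $\hat\lambda\le K^{-1/2}$. Our order parameter is $P=P(\hat\lambda)$, and we write $\hat u=\hat u(\hat\lambda)$. Shuffling the images, or relabeling the disks separately in each one, leaves $P$ unchanged.

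## III. Model and System

The disks obey

$$
\eta\frac{d\mathbf r_i}{dt}=F_D\hat{\mathbf x}-\nabla_iE,\qquad
E=\sum_iU(\mathbf r_i)+\sum_{i<j}W(r_{ij}),
$$

with $F_D>0$ and with $U$ and $W$ unknown. We choose the time unit so that a free disk has unit speed. With $\Phi_*=E/F_D$, the velocities are

$$
\mathbf u_i=\hat{\mathbf x}-\nabla_i\Phi_* . \tag{5}
$$

Fix any disorder realization and any solution on a time window $[0,T]$. Its mobility is

$$
M=\frac1{NT}\sum_i[x_i(T)-x_i(0)],
$$

with unwrapped coordinates. The images are taken at independent uniform times $t_k\in[0,T]$, and the times are then discarded. Except in Sec. IV E, probabilities refer only to these times. The array of true velocities in the images is denoted by $u$.

Let $n_i$ count the disks at distance less than 1 from disk $i$, including $i$. We use two hypotheses.

* **(H1)** Throughout the window, $n_i\le\nu$ for all $i$.
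* **(H2)** Up to a constant, $\Phi_*=\Phi_{\theta_*}$ with $|\theta_*|\le B$.

For the harmonic disks of Ref. [4], suppose that centers stay at least a distance $a>0$ apart. Then (H1) holds with $\nu=(1+2/a)^2$. We may also smooth $W$ on $r<a$ without changing the motion, which makes $\|W\|_{\mathcal W}$ finite.

For $N_p$ smooth nonoverlapping wells of fixed shape, $\|U\|^2_{H^s}\le CN_p$. Hence (H2) holds with $B$ independent of size at fixed $N_p/N$. Wells with sharp rims violate (H2) and are treated in Sec. IV C.

**Lemma 1.** There is a constant $c=c(s)$ such that, for every configuration,

$$
\frac1N\sum_i\frac{|\nabla_i\Phi_\theta|^2}{n_i^2}\le c^2|\theta|^2,
\qquad
\frac{|\Phi_\theta|}{N}\le c|\theta|\Big(\frac1N\sum_in_i^2\Big)^{1/2}. \tag{6}
$$

If $s>3$, the first bound also holds with the Laplacian $\Delta_i$ in place of $\nabla_i$.

*Proof.* Tile the box by equal squares $Q$ with side between $1/4$ and $1/2$. Applying the Sobolev embedding [15] on each square and summing gives

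$$
\sum_Q\sup_Q\big(|\varphi|^2+|\nabla\varphi|^2\big)\le C\|\varphi\|^2_{H^s}\le CN|\theta|^2 .
$$

For $s>3$ we may include $|\Delta\varphi|^2$ on the left. If disk $i$ lies in $Q$, then $n_i$ is at least the number of disks in $Q$. Therefore $\sum_i|\nabla\varphi(\mathbf r_i)|^2/n_i\le CN|\theta|^2$, and likewise for $\varphi$ and $\Delta\varphi$. By (2), the pair terms involving disk $i$ contribute at most $2n_i|\theta|$ to each quantity. The triangle and Cauchy–Schwarz inequalities give (6). ∎

We also need the energy balance. Let $m(t)=N^{-1}\sum_i|\mathbf u_i|^2$, and let $\bar m$ be its average over the window. Equation (5) gives $d\Phi_*/dt=\sum_i(\hat{\mathbf x}-\mathbf u_i)\cdot\mathbf u_i$, so

$$
M-\bar m=\frac{\Phi_*(X(T))-\Phi_*(X(0))}{NT}. \tag{7}
$$

## IV. Results

### A. Smooth Pinning

Every trial energy is bounded, so its time derivative $\sum_i\mathbf u_i\cdot\nabla_i\Phi_\theta$ has a small average over a long window. The velocities are therefore nearly orthogonal to the features, while $e-u$ lies in their span. Projecting the features out of $e$ should leave $u$. The cutoff is needed because the full feature set can fit $e$ exactly on generic images.

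**Theorem 1.** Assume (H1), (H2) and $T\ge K$. For each $\delta\in(0,1)$ there is a constant $C=C(\delta,\nu,B,s)$ such that, with probability at least $1-\delta$,

$$
|P-M|+\|\hat u-u\|^2\le C\left(\sqrt{\frac{|M|}{K}}+\frac1K\right). \tag{8}
$$

The condition $T\ge K$ asks only that a free disk would travel one diameter per image. The absolute value allows for transients with $M<0$.

*Proof.* Put $\kappa=c\nu$ and $\epsilon=\sqrt{\bar m/K}+1/K$.

*Step 1: sampling errors.* Define a vector $\sigma(t)$ by

$$
\sigma(t)\cdot\theta=\frac1N\sum_i\mathbf u_i\cdot\nabla_i\Phi_\theta=\frac1N\frac{d\Phi_\theta}{dt}.
$$

The first bound in (6) gives $|\sigma(t)|^2\le\kappa^2m(t)$. The second shows that the time average of $\sigma$ has norm at most $2\kappa/T$. The vector $\xi=A^*u=K^{-1}\sum_k\sigma(t_k)$ is an average of independent terms, so

$$
\mathbb E|\xi|^2\le\frac{4\kappa^2}{T^2}+\frac{\kappa^2\bar m}{K}\le4\kappa^2\epsilon^2 .
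$$

By (5) and (6), $m(t)\le(1+\kappa B)^2$. Thus $\|u\|^2$ has mean $\bar m$ and variance at most $(1+\kappa B)^2\bar m/K$. By Markov's inequality, with probability at least $1-\delta$,

$$
|\xi|\le Z\epsilon,\qquad \big|\|u\|^2-\bar m\big|\le Z\epsilon, \tag{9}
$$

where $Z=\sqrt{2/\delta}\,\max(2\kappa,1+\kappa B)$. We work on this event.

*Step 2: an arbitrary cutoff.* We have $e=u+A\theta_*$. Let $\theta_<$ be the projection of $\theta_*$ onto the spectral subspace of $A^*A$ for $[0,\lambda]$. Set $y=(1-\Pi_\lambda)A\theta_*=A\theta_<$. Then

$$
\|y\|^2\le B^2\lambda,\qquad |\langle u,y\rangle|=|\xi\cdot\theta_<|\le BZ\epsilon .
$$

For $\lambda>0$ we also have

$$
\|\Pi_\lambda u\|^2=\sum_{\lambda_n>\lambda}\frac{(\xi\cdot p_n)^2}{\lambda_n}\le\frac{Z^2\epsilon^2}{\lambda}. \tag{10}
$$

Now $\hat u(\lambda)=(1-\Pi_\lambda)u+y$, and $y$ is orthogonal to the range of $\Pi_\lambda$. Hence $P(\lambda)=\|u\|^2-\|\Pi_\lambda u\|^2+2\langle u,y\rangle+\|y\|^2$. With $Z_1=Z(1+2B)$, we obtain for all $\lambda\ge0$

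$$
\bar m-Z_1\epsilon-\|\Pi_\lambda u\|^2\le P(\lambda)\le\bar m+Z_1\epsilon+B^2\lambda, \tag{11}
$$

$$
\|\hat u(\lambda)-u\|^2\le\|\Pi_\lambda u\|^2+B^2\lambda . \tag{12}
$$

*Step 3: the selected cutoff.* Note that $K\epsilon^2\ge\bar m$ and $K\epsilon\ge1$. By (4) and (11), the ratio $x=\hat\lambda/\epsilon$ satisfies $x^2\le1+Z_1+B^2x$. Thus $\hat\lambda\le C\epsilon$.

Let $Z_2=2Z_1+4Z^2+1$. If $\bar m\ge Z_2\epsilon$, then (10) and (11) give

$$
P(\epsilon/2)\ge\bar m-(Z_1+2Z^2)\epsilon\ge\frac{\bar m+\epsilon}{2}\ge K(\epsilon/2)^2 .
$$

In this case $\hat\lambda\ge\epsilon/2$, so $\|\Pi_{\hat\lambda}u\|^2\le2Z^2\epsilon$. If instead $\bar m<Z_2\epsilon$, then $\|\Pi_{\hat\lambda}u\|^2\le\|u\|^2\le(Z_2+Z)\epsilon$.

In both cases, (11) and (12) give $|P-\bar m|+\|\hat u-u\|^2\le C\epsilon$. Finally, (6) and (7) give $|M-\bar m|\le2\kappa B/K$, which proves (8). ∎

The relative error is small once $KM\gg1$. If $M\propto(F_D-F_c)^\beta$ near a threshold $F_c>0$, then $P/M\to1$ in probability whenever $K(F_D-F_c)^\beta\to\infty$. The order parameter therefore has the same threshold, exponent and amplitude as the mobility.

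In a state at rest, $P$ vanishes exactly once $K$ exceeds a size-independent value. To see this, suppose that the centers are at least $a$ apart, with $0<a\le1$. Choose a smooth $\chi$ that equals 1 near zero and is supported in $[0,1/2)$. The function

$$
\varphi(\mathbf r)=\sum_i\mathbf y_i\cdot(\mathbf r-\mathbf r_i)\,\chi(|\mathbf r-\mathbf r_i|/a)
$$

realizes any image-independent array $y$ as $A\theta$, with $|\theta|^2\le C_a\|y\|^2$. These arrays form the range of $A$ and include $e$. Every nonzero eigenvalue is thus at least $1/C_a$, and $P=0$ for $K>C_a^2$.

### B. Limits on Image-Based Measures

Place the disks on a square lattice of spacing 2, so that they do not interact, and let $U=U(x)$ have period 2. The lattice translates rigidly with speed $u(x)=1-U'(x)/F_D$.

For $U'=F_p\cos\pi x$, the long-time mobility is zero when $F_D\le F_p$ and equals $\sqrt{1-F_p^2/F_D^2}$ above that drive. All interparticle distances are the same at every drive. Consequently **no function of the distances, including $P_1$, can detect this transition**, whereas Theorem 1 applies to it. The same geometry shows that (8) is optimal.

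**Theorem 2.** Let $N\ge4$ be a perfect square and let $1/K\le M_0\le1/2$. There are two systems satisfying (H1) and (H2), with $\nu=1$ and $B=B_0(s)$, whose long-time mobilities lie in $[M_0,2M_0]$ and which have the following property. For all sufficiently large $T$, every estimator of $M$ from $K$ images errs by at least $\frac1{11}\sqrt{M_0/K}$, with probability at least $0.3$, on one of the two systems.

*Proof.* We use the two-point method [16]. Write $[\,\cdot\,]$ for the average over one spatial period. Any smooth positive $u(x)$ of period 2 with $[u]=1$ is realized by some $U$. As $T\to\infty$, its mobility tends to $M=1/[1/u]$. An image reduces to a sample of $x$ modulo 2, whose law converges in total variation to the density $\rho=M/u$ relative to the uniform measure.

Set $\zeta=1/(2\sqrt{KM_0})\le1/2$ and choose

$$
u_0=1-\sqrt{1-M_0^2}\,\cos\pi x,\qquad u_1=\frac{c_1u_0}{1+\zeta u_0},
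$$

with $c_1$ fixed by $[u_1]=1$. Jensen's inequality and $u_0\le2$ give $1+\zeta\le c_1\le1+2\zeta$. The derivatives of each order of both profiles are bounded uniformly in $M_0$ and $K$, which gives $B_0(s)$.

The mobilities are $M_0$ and $M_1=c_1M_0/(1+\zeta M_0)\le2M_0$. They satisfy

$$
M_1-M_0\ge\frac{\zeta M_0(1-M_0)}{1+\zeta M_0}\ge\frac15\sqrt{\frac{M_0}{K}} .
$$

The densities obey $\rho_1=(1-p)\rho_0+p$ with $p=\zeta M_0/(1+\zeta M_0)$. Their chi-squared divergence is

$$
\left[\frac{(\rho_1-\rho_0)^2}{\rho_0}\right]=p^2\left(\frac1{M_0}-1\right)\le\frac1{4K}.
$$

The relative entropy for $K$ images is therefore at most $1/4$. By Pinsker's inequality, the total variation distance is below $0.36$. On one of the two systems, any estimator must then err by at least $(M_1-M_0)/2$ with probability at least $0.32$. The slack in the constants covers large finite $T$. ∎

Taking $M_0=1/K$ shows that the resolution $1/K$ near threshold is also optimal.

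### C. Truncated Parabolic Wells

The pinning in Refs. [4–6] is produced by parabolic wells. Inside a well centered at $\mathbf R$,

$$
U=\frac{F_p}{2r_p}\big(|\mathbf r-\mathbf R|^2-r_p^2\big),
$$

and $U=0$ outside the wells. The force jumps at each rim, and disks may linger arbitrarily close to it. However, the curvature of $U$ is bounded from above. We exploit this by replacing the spectral cutoff with a shape constraint, as in convex regression [17].

Fix $b>0$. Call a trial energy $\Phi=\sum\varphi+\sum w$ *admissible* if $\varphi$ is periodic, $-b\le\varphi\le0$, the function $\varphi-b|\mathbf r|^2/2$ is concave, and $\|w\|_{\mathcal W}\le b$. A *slope* of $\varphi$ at $\mathbf r$ is a vector $\mathbf g$ such that

$$
\varphi(\mathbf r+\mathbf d)\le\varphi(\mathbf r)+\mathbf g\cdot\mathbf d+\tfrac b2|\mathbf d|^2\quad\text{for all }\mathbf d. \tag{13}
$$

Taking $\mathbf d=-\mathbf g/b$ shows that $|\mathbf g|\le\sqrt2\,b$. An *admissible residual* is an array

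$$
\mathbf v_{ki}=\hat{\mathbf x}-\mathbf g_{ki}-\sum_{j\ne i}\nabla_iw(r_{ij}),
$$

evaluated in image $k$, where $\mathbf g_{ki}$ is a slope at disk $i$. Define

$$
P_b=\min_v\|v\|^2, \tag{14}
$$

and call the minimizer $\hat u_b$.

The minimizer exists and is unique, since the admissible residuals form a compact convex set. To compute it, one needs only values and slopes of $\varphi$ at the observed points. These must satisfy $|\mathbf g|^2/(2b)-b\le\varphi\le0$, together with (13) between the points and their periodic copies. The minimum of zero and the resulting paraboloids is then an admissible interpolant.

For nonoverlapping wells, $\Phi_*$ is admissible whenever

$$
bF_D\ge\max\big(F_p/r_p,\ F_pr_p/2,\ \|W\|_{\mathcal W}\big).
$$

Overlaps of bounded multiplicity only increase the required $b$. By a solution we mean a Lipschitz path satisfying (5) at almost every time, with any slope allowed on a rim. Applying (13) forward and backward in time gives the chain rule at almost every time, so (7) still holds.

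**Theorem 3.** Assume (H1), $T\ge1$, and that $\Phi_*$ is admissible. For every $\gamma\in(1/4,1/3)$,

$$
\mathbb E\big(|P_b-M|+\|\hat u_b-u\|^2\big)\le C\big(K^{-\gamma}+T^{-1}\big), \tag{15}
$$

where $C$ depends only on $\gamma$, $b$, $\nu$ and the density $N/L^2$. For a state at rest, $P_b=0$ for every $K$.

*Proof.* The true velocity array is almost surely an admissible residual, so $P_b\le\|u\|^2$. This proves the last statement.

All speeds are at most $u_{\max}=1+(\sqrt2+\nu)b$. Choose $\alpha\in(0,1/2)$ with $\gamma=1/(4-2\alpha)$, and set $h=K^{-\gamma}/(4u_{\max})$. For use in the proof only, define

$$
\tilde{\mathbf u}_i(t)=\frac{\mathbf r_i(t)-\mathbf r_i(t-h)}h,\qquad
\mathcal L_t(\Phi)=\frac{\Phi(X(t))-\Phi(X(t-h))}{Nh},
$$

with $X(t)=X(0)$ for $t<0$.

*Step 1: a one-sided bound.* Apply (13) with $\mathbf d=-h\tilde{\mathbf u}_i$. By (2), the same inequality holds for $w$ as a function of the vector separation. Only pairs within range at time $t$ or $t-h$ contribute, and there are at most $\nu N$ of these. Every admissible residual $v$, with trial energy $\Phi$, therefore obeys

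$$
\langle e-v,\tilde u\rangle\le\frac1K\sum_k\mathcal L_{t_k}(\Phi)+Ch. \tag{16}
$$

The time average of $\mathcal L_t(\Phi)$ telescopes. Its magnitude is at most $2\sup|\Phi|/(NT)\le C/T$.

*Step 2: uniformity in $\Phi$.* On pairs $(\varphi,w)$, with $\varphi$ taken modulo constants, use the Hilbert norm

$$
\|\Phi\|_\alpha^2=\frac1N\int\left(|\nabla\varphi|^2+\int_{|\mathbf d|<2}\frac{|\nabla\varphi(\mathbf r+\mathbf d)-\nabla\varphi(\mathbf r)|^2}{|\mathbf d|^{2+2\alpha}}\,d\mathbf d\right)d\mathbf r+\|w\|^2_{\mathcal W}.
$$

For admissible $\varphi$, the matrix measure $bI-D^2\varphi$ is positive semidefinite. By periodicity its trace has total mass $2bL^2$. Thus $\nabla\varphi$ has total variation at most $CL^2$. Since $\nabla\varphi$ is also bounded,

$$
\int|\nabla\varphi(\mathbf r+\mathbf d)-\nabla\varphi(\mathbf r)|^2d\mathbf r\le CL^2|\mathbf d| .
$$

Because $\alpha<1/2$, it follows that $\|\Phi\|_\alpha\le C$ for all admissible $\Phi$.

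Enlarge each square of Lemma 1 by $1/4$ on every side. Let $H_Q$ be the $\alpha$-Hölder seminorm of $\varphi$ on the enlarged square. The planar embedding $H^{1+\alpha}\subset C^\alpha$ [15] and the bounded overlap of these squares give $\sum_QH_Q^2\le CN\|\Phi\|_\alpha^2$ for every $\Phi$ of finite norm.

A disk moves at most $u_{\max}h\le1/4$ in time $h$, and each square holds at most $\nu$ disks. Writing $Q(i)$ for the square containing $\mathbf r_i(t)$, we obtain

$$
|\mathcal L_t(\Phi)|\le\frac{(u_{\max}h)^\alpha}{Nh}\sum_iH_{Q(i)}+C\|w\|_{\mathcal W}\le Ch^{\alpha-1}\|\Phi\|_\alpha .
$$

The $\mathcal L_{t_k}$ are thus independent vectors of norm at most $Ch^{\alpha-1}$ in the dual Hilbert space. Their average differs from its mean by at most $Ch^{\alpha-1}K^{-1/2}$ in expected norm. With $D=\sup_v\langle e-v,\tilde u\rangle$, Eq. (16) yields

$$
\mathbb ED\le C\big(h+h^{\alpha-1}K^{-1/2}+T^{-1}\big)\le C\big(K^{-\gamma}+T^{-1}\big). \tag{17}
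$$

*Step 3: comparison of residuals.* Set $R=\|u\|^2+\|\tilde u\|^2-2\langle e,\tilde u\rangle+2D$. Expanding the square shows that every admissible $v$ satisfies

$$
\|v-\tilde u\|^2+\|u\|^2-\|v\|^2\le R .
$$

Taking $v=u$ and then $v=\hat u_b$ gives

$$
0\le\|u\|^2-P_b\le R,\qquad\|\hat u_b-u\|^2\le4R .
$$

Now $\mathbb E\|u\|^2=\bar m$, and Jensen's inequality gives $\mathbb E\|\tilde u\|^2\le\bar m$. Also $\mathbb E\langle e,\tilde u\rangle=M+O(h/T)$. Equations (7) and (17) therefore give $\mathbb ER\le C(K^{-\gamma}+T^{-1})$. The bound $\mathbb E\big|\|u\|^2-\bar m\big|\le u_{\max}^2K^{-1/2}$ completes the proof. ∎

### D. Flow Phases

Theorems 1 and 3 also control measures that separate one kind of flow from another. Let $\Delta$ denote $\|\hat u-u\|$, or $\|\hat u_b-u\|$ for parabolic wells.

The root-mean-square transverse velocity vanishes for straight lanes along the drive. The root-mean-square velocity relative to the center of mass vanishes for rigid sliding. Both are norms of orthogonal projections of $u$, so both are recovered to within $\Delta$. The fraction of disks whose velocity is wrong by more than $v_0$ is at most $\Delta^2/v_0^2$. Coexisting pinned and moving populations are therefore resolved once $\Delta$ is small compared with their difference in speed.

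The reconstructed velocities can also replace measured ones in the feature vectors of Ref. [5]. Those vectors list the sorted distances and the sorted absolute velocity components of the $n$ nearest neighbors of a random probe. Sorting and taking absolute values do not increase Euclidean distances.

When the centers are distinct, a disk is among the $n$ nearest neighbors of at most $6n$ probes. Indeed, each half-open $60^\circ$ sector around it contains at most $n$ such probes, since otherwise the farthest would have $n$ closer neighbors. The root-mean-square feature error is thus at most $\Delta'=\sqrt{6n}\,\Delta$, and averaging over probes does not increase it.

The covariance matrices of the true and reconstructed features, taken over images and probes, consequently obey

$$
\|\hat\Sigma-\Sigma\|_{\rm op}\le2\Delta'\|\Sigma\|_{\rm op}^{1/2}+\Delta'^2 .
$$

Their eigenvalues differ by at most this amount. Each principal axis separated from the others by a spectral gap is recovered as $\Delta\to0$ [18]. For the systems of Sec. III, position-and-velocity PCA can therefore be carried out from positions alone.

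### E. Thermal Noise and Magnus Force

Let $\mathbf f_i=\hat{\mathbf x}-\nabla_i\Phi_*$, and consider

$$
d\mathbf r_i=G\mathbf f_i\,dt+\sqrt{2\tau}\,d\mathbf B_i,\qquad G=1+\mu J .
$$

Here $J$ is rotation by $90^\circ$ and the $\mathbf B_i$ are independent Brownian motions. The signed Magnus-to-damping ratio $\mu$ is assumed known, as is $\tau\ge0$, the thermal energy divided by $F_D$. Expectations now include the noise.

Take $s>3$ and $\lambda=K^{-1/2}$. Define $\Lambda$ from the images by $\Lambda\cdot\theta=(NK)^{-1}\sum_{k,i}\Delta_i\Phi_\theta(X_k)$. This Laplacian correction is familiar from score matching [19] and from Ref. [12]. Let $\hat f\in e+\operatorname{Ran}\Pi_\lambda$ solve

$$
\langle G\hat f,Ap_n\rangle+\tau\,\Lambda\cdot p_n=0\quad\text{for all }\lambda_n>\lambda. \tag{18}
$$

There is exactly one solution, because $\langle Gz,z\rangle=\|z\|^2$.

**Theorem 4.** Assume (H2), $|\nabla U|\le BF_D$ and $T\ge K$. In place of (H1), assume $\mathbb E\,N^{-1}\sum_in_i^4\le\nu^4$ at every time. Then

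$$
\mathbb E\|\hat f-f\|^2\le CK^{-1/2},
$$

with $C=C(\nu,B,s,\mu,\tau)$. The average of $G\hat{\mathbf f}_{ki}$ estimates the drift vector $(NT)^{-1}\sum_i[\mathbf r_i(T)-\mathbf r_i(0)]$ with root-mean-square error at most $CK^{-1/4}$.

*Proof.* Redefine $\sigma$ by

$$
\sigma\cdot\theta=\frac1N\sum_i\big(G\mathbf f_i\cdot\nabla_i\Phi_\theta+\tau\Delta_i\Phi_\theta\big).
$$

Since $|\mathbf f_i|\le Cn_i$, Lemma 1 gives $\mathbb E|\sigma(t)|^2\le C$.

Each $\psi_a$ has a Lipschitz gradient, so Itô's formula applies [20]; for $\tau=0$ it is the ordinary chain rule. It gives

$$
\frac1T\int_0^T\sigma_a\,dt=\frac{\psi_a(X(T))-\psi_a(X(0))}{NT}-\frac{\sqrt{2\tau}}{NT}\sum_i\int_0^T\nabla_i\psi_a\cdot d\mathbf B_i .
$$

Summed over $a$, the mean square of the first term is at most $C/T^2$ by (6). The same lemma gives $\sum_a|\nabla_i\psi_a|^2\le2c^2Nn_i^2$. By the Itô isometry, the second term contributes at most $C/T$. Hence $\xi=K^{-1}\sum_k\sigma(t_k)$ satisfies $\mathbb E|\xi|^2\le C/K$.

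Write $\hat f-f=y+z$, where $y=(1-\Pi_\lambda)A\theta_*$ and $z\in\operatorname{Ran}\Pi_\lambda$. Then $\|y\|\le B\sqrt\lambda$. Moreover $z=A\vartheta$ for some $\vartheta$ in the span of the retained $p_n$, with $|\vartheta|\le\|z\|/\sqrt\lambda$. Equation (18) gives

$$
\|z\|^2=-\xi\cdot\vartheta-\mu\langle Jy,z\rangle,
\qquad\text{so}\qquad
\|z\|\le\frac{|\xi|}{\sqrt\lambda}+|\mu|B\sqrt\lambda .
$$

This proves the first claim.

The drift vector equals the time average of $N^{-1}\sum_iG\mathbf f_i$ plus a Brownian term of mean square $4\tau/(NT)$. Replacing the time average by the image average costs $O(K^{-1/2})$ in root mean square. Replacing $f$ by $\hat f$ costs $O(K^{-1/4})$. ∎

In particular, still images determine the Hall angle whenever the drift is bounded away from zero.

## V. Discussion

The order parameter $P_1$ of Ref. [4] responds to the structural changes that accompany depinning, and Sec. IV B shows that such changes can be absent. The quantity $P$ estimates the mobility itself, so its values can be compared across drives, densities and samples. At zero temperature, comparing two images already reveals whether anything has moved. Our theorems determine how fast the disks move, even when the images are too far apart in time for tracking.

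There are several limitations.

* Bounded local density is a hypothesis, which we have not derived for soft disks.
* Positions are assumed exact and pair forces have finite range. The constants grow with the stiffness of the forces and have not been optimized. We have made no numerical test of how many images are needed in practice.
* For sharp rims, the guarantee concerns the constrained fit (14), which needs an upper bound $b$. We do not claim that the rates in Theorems 3 and 4 are optimal.
* Theorem 2 is a worst-case bound built on periodic substrates. Self-averaging in large random samples might permit smaller errors.
* The method measures the flow at each drive. It does not decide whether a change between two moving regimes is a sharp transition or a crossover.

## VI. Summary

The part of a uniform translation left unexplained by the principal components of force features estimates the velocity field of a driven disk system, and its squared norm estimates the mobility. For smooth pinning, the mobility error is of order $\sqrt{M/K}+1/K$, which is optimal and independent of system size. A constrained version covers harmonic disks in truncated parabolic wells, and a modified projection covers thermal and Magnus dynamics. Unordered still images therefore suffice to recover the velocity-force curve, the depinning threshold and velocity-based measures of the flow phases.
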